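\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathsf A}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\bd}{\mathbf d}
\newcommand{\bk}{\mathbf k}
\newcommand{\by}{\mathbf y}
\newcommand{\bV}{\overline V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
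\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\tensor}{\otimes}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[The Terwilliger algebra of the quadratic forms graph]{A quantum algebra approach to the Terwilliger algebra of the quadratic forms graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the irreducible modules of the Terwilliger algebra of the quadratic forms graph, in every dimension and over every finite field. The generators of the algebra act as iterated coproducts of twisted primitive elements, and the nested eigenvectors of these coproducts provide an invariant by which the modules can be recognized. Each module is an explicit tensor product, labelled by a partition without repeated odd parts. In even characteristic the algebra is isomorphic to that of the alternating forms graph with the same intersection array. In odd characteristic and dimension at least three it is strictly larger.
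\end{abstract}

\section{Introduction}

In this paper we use twisted primitive elements of the quantum algebra $\U_q(\widehat{\mathfrak{sl}}_2)$ to find all irreducible modules of the Terwilliger algebra of the quadratic forms graph.

The quadratic forms graph $\mathrm{Quad}_n(q)$ was introduced by Egawa \cite{Eg}, see also \cite[Section 9.6]{BCN}. Its vertices are the quadratic forms on $\F_q^n$, and two forms are adjacent if their difference has rank $1$ or $2$. The distance from $0$ to $x$ is $\lceil \rk(x)/2\rceil$. The graph is distance-regular, with the intersection array of the graph $\mathrm{Alt}_{n+1}(q)$ of alternating forms on $\F_q^{n+1}$, but in general it is not distance-transitive. Let $A$ be the adjacency matrix, and let $E_i^*$ be the projection onto the functions supported at distance $i$ from $0$. The Terwilliger algebra $T$ \cite{Te} is the semisimple algebra generated by $A$ and the $E_i^*$. It is also generated by
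\begin{equation}\label{eq:generators}
\A=q^{-2N}\Big(q^{N+1}+q^N-q+q(q^2-1)A\Big),\qquad \A^*=\sum_i q^{-2i}E_i^*,
\end{equation}
where $N=n+1$. We use the same normalization for $\mathrm{Alt}_N(q)$.

Terwilliger \cite{Te} described the irreducible modules for the classical graphs that are thin, meaning that each $E_i^*$ has rank at most one on each irreducible module. The Doob graphs were treated by Tanabe \cite{Ta}, and the thin case of the twisted Grassmann graphs by Tanaka and Wang \cite{TaW}. The forms graphs are not thin, and van Dam, Koolen and Tanaka \cite{DKT} list the structure of their Terwilliger algebras as an open problem. Hobart and Ito \cite{HI} analysed non-thin modules of endpoint one, and recently Terwilliger and Williford \cite{TW} found all modules of endpoint one for the bilinear forms graph. Ito and Terwilliger \cite{IT,IT2} showed that every irreducible module of a forms graph comes from a tensor product of evaluation modules for $\U_q(\widehat{\mathfrak{sl}}_2)$. This does not tell which tensor products occur, and for the quadratic forms graph we know of no answer beyond endpoint one.

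We solve the problem for the quadratic forms graph. To each partition $\La$ without repeated odd parts, with $|\La|\equiv n+1 \pmod 2$, we attach a tensor product $M_\La^{n+1}$. For odd $q$ the irreducible $T$-modules are exactly those with
\[
|\La|-\ell(\La)\le n,
\]
see Theorem \ref{thm:odd}. For even $q$ the condition is $|\La|\le n+1$, with $|\La|\neq n-1$ if $q=2$, see Theorem \ref{thm:even}. This determines $T$ together with the action of its generators. For even $q$ we also obtain the multiplicities of the modules in the space of functions on the graph; for odd $q$ we do not.

Our method comes from Groenevelt's work \cite{G} on multivariate Askey-Wilson polynomials, which builds on Koelink and Van der Jeugt \cite{KvdJ} and Rosengren \cite{R}. There an iterated coproduct of a twisted primitive element is diagonalized by nested products, in which the eigenvalue of one factor is the parameter of the next. A second twisted primitive element then becomes a difference operator that also shifts these parameters. Similar bases for tridiagonal pairs appear in \cite{BVZ,BC}. We compute the diagonal part of this difference operator and show that its spectrum characterizes the modules we need. For odd $q$ we then show that, modulo two explicit submodules, passing from $n-1$ to $n$ variables is the coproduct with a two-dimensional representation. The evaluation parameter is a Jucys--Murphy element of $\GL_n(\F_q)$; this step is in the spirit of affine Schur--Weyl duality \cite{CP2} and of \cite{OV}.

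In Section \ref{sec:Uq} we set up the tensor product representations, and in Section \ref{sec:eigen} we use their nested eigenvectors to study the modules $M_\La^N$. Section \ref{sec:GL} collects what we need about the general linear group. Even $q$ is treated in Section \ref{sec:even}, by a reduction to alternating forms. For odd $q$ the coproduct structure is found in Section \ref{sec:sym}, and the classification follows in Section \ref{sec:odd}. Two calculations are placed in the appendix.

\subsection{Notations and conventions}
Throughout $q$ is a prime power, $b=q^2$, and $\omega$ is a nontrivial additive character of $\F_q$. For a partition $\la$ we write $|\la|$ for its size and $\ell(\la)$ for its length, and we put
\[
P(\la)=\sum_{i\ge1}q^{\la_i-i}.
\]
The box $(i,j)$ has content $c=j-i$. Partitions are added row by row, and $\mu\prec\la$ means $\la_{i+1}\le\mu_i\le\la_i$ for all $i$. A partition is called \emph{odd} if all its parts are odd, and \emph{admissible} if no odd part is repeated. We often use that a finite sum of distinct integer powers of $q$ determines its terms.

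\section{The quantum algebra $\U_q$}\label{sec:Uq}

\subsection{Twisted primitive elements}
Let $e_i^\pm,K_i^{\pm1}$, $i=0,1$, be the Chevalley generators of $\U_q=\U_q(\widehat{\mathfrak{sl}}_2)$. With the comultiplication opposite to that of \cite{CP}, the elements $Y_i=e_i^++K_i-1$ are twisted primitive,
\begin{equation}\label{eq:twisted}
\Delta(Y_i)=K_i\tensor Y_i+Y_i\tensor1.
\end{equation}
The elements $Y_0+1$ and $Y_1+1$ satisfy the cubic $q$-Serre relations.

By a \emph{module} we mean a finite dimensional complex vector space with two diagonalizable operators $\A,\A^*$, whose eigenvalues are integer powers of $b$, and which satisfy the $q$-Serre relations. The last condition says that each operator maps the $s$-eigenspace of the other into the sum of the eigenspaces for $bs$, $s$ and $s/b$. The eigenspace of $\A^*$ for $b^{-i}$ is called \emph{level} $i$, and $E_i^*$ is the corresponding projection. Our main tool is the operator
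\[
\Psi=\sum_i b^{-i}E_i^*\A E_i^*,
\]
which commutes with every map that intertwines $\A$ and $\A^*$.

\subsection{Tensor product representations}
Let $\cP_{d,z}$, $z\in\C^\times$, be the space of polynomials in $X$ of degree at most $d$. For a module $W$ we define operators on $\cP_{d,z}\tensor W$ by
\begin{equation}\label{eq:tensor}
\begin{split}
\A^*(p\tensor w)&=X^{-1}\big(p(X)-p(X/b)\big)\tensor w+p(X/b)\tensor\A^*w,\\
\A(p\tensor w)&=zX\big(p(X)-b^{-d}p(bX)\big)\tensor w+b^{-d}p(bX)\tensor\A w.
\end{split}
\end{equation}
Up to normalization this is \eqref{eq:twisted} with an evaluation module as the first factor. Let $\C_{r,t}$ be the one-dimensional module with $\A^*=b^{-r}$ and $\A=b^{-t}$. For $\bd=(d_1,\ldots,d_p)$ and $\by=(y_1,\ldots,y_p)$ we put
\[
W(r,t;\bd,\by)=\cP_{d_1,z_1}\tensor\cdots\tensor\cP_{d_p,z_p}\tensor\C_{r,t},\qquad z_i=y_i\,b^{1+d_1+\cdots+d_i}.
\]
Factors with $d_i=0$ are omitted. The levels run from the \emph{endpoint} $r$ to $r+d$, where $d=\sum d_i$. We call $y_i,y_ib,\ldots,y_ib^{d_i-1}$ the \emph{roots} of the $i$-th \emph{string}, and $y_ib^{d_i}$ its \emph{end}.

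\begin{theorem}[\cite{IT,CP}]\label{thm:IT}
Every $W(r,t;\bd,\by)$ is a module, and every irreducible module is isomorphic to one of these. An irreducible $W(r,t;\bd,\by)$ does not depend, up to isomorphism, on the order of the pairs $(d_i,y_i)$.
\end{theorem}

In the form proved in \cite{IT}, an irreducible module is an irreducible $\U_q$-module on which suitable multiples of $\A,\A^*$ act as $Y_0+1,Y_1+1$. By \cite[Theorem 4.11]{CP} it is a tensor product of evaluation modules $V(d_i,a_i)$, taken in any order. A diagonal change of basis gives \eqref{eq:tensor}, with $y_i$ equal to $a_iq^{-d_i}$ times a constant that depends only on $r+t+d$.

\section{Eigenvectors of twisted primitive elements: the modules $M_\La^N$}\label{sec:eigen}

\subsection{Nested eigenvectors}
Define $v_{k,s}(X)=\prod_{j=0}^{k-1}(1-sb^{-j}X)$. From \eqref{eq:tensor} we find
\[
\A^*w=sw\quad\Longrightarrow\quad \A^*(v_{k,s}\tensor w)=sb^{-k}\,v_{k,s}\tensor w,\qquad 0\le k\le d.
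\]
Iterating this gives a basis of eigenvectors of $W(r,t;\bd,\by)$, where each factor has the eigenvalue of the later factors as its parameter. In this basis $\A$ shifts the degree $k$ as well as the parameter $s$. We only need the part that preserves the eigenvalue.

\begin{lemma}\label{lem:flat}
On $\cP_{d,z}\tensor W$ we have, modulo terms of degree less than $k$ in $X$,
\[
\Psi(X^k\tensor w)\equiv X^k\tensor\Big(b^{-d}\Psi w+z\big[1+b^{-d-1}-(1+b)b^{k-d-1}\big]w\Big).
\]
\end{lemma}
\begin{proof}
Let $\A^*w=sw$, and write $\A w=w_-+w_0+w_+$ with eigenvalues $bs,s,s/b$. We use
\[
v_{k,s}(bX)=v_{k,bs}(X)=b^kv_{k,s}+(1-b^k)v_{k-1,s},\qquad Xv_{k,s}=b^ks^{-1}(v_{k,s}-v_{k+1,s}),
\]
and collect the terms of $\A(v_{k,s}\tensor w)$ with eigenvalue $sb^{-k}$. The vector $v_{k,bs}\tensor w_-$ has a different eigenvalue. The term with $w_+$ contributes a multiple of $v_{k-1,s/b}\tensor w_+$, which has lower degree. The term with $w_0$ gives $b^{k-d}v_{k,s}\tensor w_0$, and the first term of \eqref{eq:tensor} gives
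\[
zs^{-1}\big[b^k(1-b^{k-d})+b^{k-d-1}(1-b^k)\big]\,v_{k,s}\tensor w.
\]
Multiplying by $sb^{-k}$ and using $\Psi w=sw_0$ proves the lemma.
\end{proof}

It follows that $\Psi$ is triangular on $W(r,t;\bd,\by)$. Its eigenvalues are
\begin{equation}\label{eq:spectrum}
\psi(\bk)=b^{-r-t-d}+\sum_iy_i\big(1+b^{d_i+1}-(1+b)b^{k_i}\big),\qquad 0\le k_i\le d_i,
\end{equation}
and $\psi(\bk)$ occurs at level $r+\sum k_i$. Observe that $\psi(\mathbf0)-\psi(\bk)$ is $b^2-1$ times the sum of the first $k_i$ roots of all the strings, and that
\begin{equation}\label{eq:constraint}
\psi(\mathbf0)+b\,\psi(\bd)=(1+b)\,b^{-r-t-d}.
\end{equation}
These two facts allow us to recognize a module from an upper bound on its spectrum.

\begin{proposition}\label{prop:rigid}
Let $W^0=W(r,r;\bd,\by)$ and $u=b^{-2r-d}$. Assume that the roots of $W^0$ are distinct integer powers of $q$, at most $q^{-3}u$, and that no end is a root. Let $W$ be an irreducible module such that each eigenvalue of $\Psi$ on a level of $W$ occurs on the same level of $W^0$. Then $W\cong W^0$. In particular, $W^0$ is irreducible.
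\end{proposition}
\begin{proof}
Write $W=W(r',t';\bd',\by')$. The eigenvalues on its lowest and highest level are values $\psi(\bk')$ and $\psi(\bk'')$ for $W^0$. Let $S'$ consist of the first $k_i'$ roots of the strings of $W^0$, and $S''$ of their last $d_i-k_i''$ roots. Comparing \eqref{eq:constraint} for the two modules gives
\[
b^{-r'-t'-d'}=u+(b-1)\Big(b\sum_{y\in S''}y-\sum_{y\in S'}y\Big).
\]
The sum of all roots, multiplied by $b-1$, is less than $(q+1)q^{-2}u$. So the right hand side lies strictly between $u/b$ and $bu$, and it must equal $u$. Hence $S'=bS''$. If $S''$ were nonempty it would contain the last root of a string, whose end would then be a root. So both sets are empty, which gives $r'=r$, $d'=d$ and $t'=r$.

By looking at level $r+1$ we see that each string of $W$ starts with the first root of a string of $W^0$. Every initial sum of this string is a sum of distinct roots of $W^0$, so all its roots are roots of $W^0$. Since no end is a root, it is an initial part of a string of $W^0$. Two strings of $W$ cannot both start with $y$, because at level $r+2$ this would make $2y$ a sum of two distinct powers of $q$. As $d'=d$, the strings of $W$ and $W^0$ coincide, and Theorem \ref{thm:IT} gives $W\cong W^0$. The last statement follows by taking for $W$ a submodule of $W^0$.
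\end{proof}

\subsection{Modules labelled by partitions}
For a partition $\La$ put $\nu_i^-=\lceil\La_{i+1}/2\rceil$ and $\nu_i^+=\lfloor\La_i/2\rfloor$. Then $2\nu\prec\La$ if and only if $\nu_i^-\le\nu_i\le\nu_i^+$ for all $i$, and such $\nu$ exist if and only if $\La$ is admissible.

\begin{Definition}
For admissible $\La$ and $N\equiv|\La|\pmod2$ we define $M_\La^N=W(r,r;\bd,\by)$, where
\[
r=\tfrac12(N-|\La|)+|\nu^-|,\qquad d_i=\nu_i^+-\nu_i^-,\qquad y_i=q^{-2N+2\nu_i^--i}.
\]
\end{Definition}

\begin{proposition}\label{prop:M}
The module $M_\La^N$ satisfies the assumptions of Proposition \ref{prop:rigid}. The eigenvalues of $b^N\Psi$ are
\begin{equation}\label{eq:M}
q(q+1)P(\La)-(1+b)P(2\nu)\quad\text{at level}\quad\tfrac12(N-|\La|)+|\nu|,\qquad 2\nu\prec\La.
\end{equation}
Two modules $M_\La^N$ and $M_{\La'}^N$ are isomorphic if and only if they have the same endpoint and the same roots.
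\end{proposition}
\begin{proof}
With $h=\lceil\La_1/2\rceil$ we have $2r+d=N-h$. Apart from the factor $b^{-N}$, the roots and the end of the $i$-th string are powers of $q$ with exponents in $[2\nu_i^--i,2\nu_i^+-i]$. These intervals are disjoint, and the exponent of a root is at most $2h-3$. This proves the first statement.

With $\bk=\nu-\nu^-$, the differences between the numbers \eqref{eq:M} are those of $b^N\psi(\bk)$. So it suffices to check \eqref{eq:constraint}, which becomes
\[
q(q+1)P(\La)-P(2\nu^-)-bP(2\nu^+)=b^h.
\]
This holds because $\{2\lceil j/2\rceil+1,\,2\lfloor j/2\rfloor+2\}=\{j+1,j+2\}$ for every $j$. Finally, $\psi(\mathbf0)-\psi(\bd)$ determines the roots, and the roots determine the strings.
\end{proof}

\section{Representations of the general linear group}\label{sec:GL}

Let $E=\F_q^n$ and $G=\GL(E)$. We write $\circ$ for parabolic induction, and $\chi_\la$ for the unipotent representations, with $\chi_{(j)}=1_j$ trivial and $\chi_{(1^j)}=\St_j$ the Steinberg representation. We use the following facts, see \cite[Chapter IV]{M} and \cite{Z}.

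Each irreducible representation is uniquely of the form $\si=\rho\circ\chi_\la$, where $\rho$ is an irreducible representation of some $\GL_m(\F_q)$ whose cuspidal support does not contain $1_1$. We say that $\si$ has \emph{type} $(\rho,\la)$. By the Pieri rules, $\si\circ1_j$ and $\si\circ\St_j$ are multiplicity free, and their constituents arise by adding to $\la$ a horizontal, respectively vertical, strip of size $j$. We also need the following two results.
\begin{enumerate}[(A)]
\item The functions on nondegenerate alternating forms contain once each irreducible representation all of whose partitions have even parts, and nothing else \cite{BKS}.
\item For odd $q$ the functions on nondegenerate symmetric forms contain $\chi_\tau$ with multiplicity $\prod_{i\ge1}(m_i+1)$, where $m_i$ is the number of parts of $\tau$ equal to $i$. This is the sum of the multiplicities for the two classes of forms, see \cite[Section 4]{He}.
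\end{enumerate}

For a hyperplane $H=\ker\al$ and a nonzero vector $e$, consider the subgroups
\[
K_H=\{1+w\tensor\al\mid\al(w)\ne-1\},\qquad\wt K_e=\{1+e\tensor\al'\mid\al'(e)\ne-1\},
\]
and let $\pi_H$ and $\wt\pi_e$ be the averages over them. The group $K_H$ is the pointwise stabilizer of $H$. By Frobenius reciprocity, $\si^{K_H}$ is the sum of the representations of $\GL(H)$ of type $(\rho,\la-\square)$. The element
\[
\Sigma=\sum_H\pi_H=\sum_{\text{lines }[e]}\wt\pi_e
\]
is central in the group algebra.

\begin{lemma}\label{lem:JM}
Let $\si$ have type $(\rho,\la)$.
\begin{enumerate}[(i)]
\item $\Sigma$ acts on $\si$ by $\Sigma(\la)=\sum_{\square\in\la}q^{c(\square)}=\frac q{q-1}\big(P(\la)-P(\emptyset)\big)$.
\item For $e\notin H$, the operator $\pi_H\wt\pi_e$ acts on the summand $(\rho,\la-\square)$ of $\si^{K_H}$ by $q^{1-n+c(\square)}$. Likewise $\wt\pi_e\pi_H$ is invertible on the $\wt K_e$-fixed vectors.
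\item Let $F\subset H$ have codimension $2$ in $E$, and let $0\ne v\in\si$ be fixed by the pointwise stabilizer of $F$. If $v$ has type $(\rho,\la')$ for $\GL(H)$ and type $(\rho,\la'')$ for $\GL(F)$, then $\la/\la''$ is a horizontal domino with right box $\la/\la'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is proved in the appendix. For $e\in H$ the group $\wt K_e$ acts on $\si^{K_H}$ through the corresponding subgroup of $\GL(H)$, so these lines contribute $\Sigma(\la-\square)$ to $\pi_H\Sigma\pi_H$. The other $q^{n-1}$ lines are permuted transitively by $K_H$, so they contribute equally. This proves the first claim in (ii), and the second follows by duality.

In (iii), the sums of $\langle\wt\pi_ev,v\rangle/\langle v,v\rangle$ over the lines in $F$, $H$ and $E$ are $\Sigma(\la'')$, $\Sigma(\la')$ and $\Sigma(\la)$. The lines outside $F$ are divided among $q+1$ hyperplanes, which are permuted transitively by a group fixing $v$. So the contents $c_1$ of $\la'/\la''$ and $c_2$ of $\la/\la'$ satisfy $q^{c_1}+q^{c_2}=(q+1)q^{c_1}$, that is, $c_2=c_1+1$.
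\end{proof}

\section{Quadratic forms in even characteristic}\label{sec:even}

We reduce this case to alternating forms, so we first treat those. Here $q$ is still arbitrary.

\begin{lemma}\label{lem:alt}
A representation $\si$ of type $(\rho,\La)$ occurs in the functions on $\mathrm{Alt}_N(q)$ if and only if $\La$ is admissible and the partitions of $\rho$ have even parts. Its multiplicity space is then isomorphic to $M_\La^N$.
\end{lemma}
\begin{proof}
The operator $b^N\A$ is the sum of the translations by $\al\wedge\al'$, over all pairs of linear forms. The Fourier transform turns $\A$ into multiplication by $q^{-\rk}$, so it interchanges $\A$ and $\A^*$. Since $\A$ changes the level by at most one, the functions form a module. Level $i$ is obtained from the nondegenerate forms in dimension $2i$ by applying $\circ\,1_{N-2i}$. By (A) it contains $\si$ once for each $2\nu\prec\La$ with $N-|\La|+2|\nu|=2i$, provided $\rho$ is as stated.

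Let $x$ have rank $2i$, and let $J$ be the annihilator of $\rad x$. Adding $\al\wedge\al'$ raises the rank if $\al,\al'$ are independent modulo $J$. The pairs that span a line modulo $J$ preserve the rank, and they contribute $q+1$ times the sum over $\al\notin J$, $\al'\in J$. Note that $1+w\tensor\al$ pulls $x$ back to $x+\al\wedge x(w,\cdot)$. So for $\al\notin J$ the sum over $\al'\in J$ is $q^{2i}\pi_{\ker\al}$. For $0\ne\al\in J$ the rank preserving $\al'\in J$ correspond to the $q^{2i-1}(q-1)$ elements of the group $K_{\ker\al}$ for the space $\F_q^N/\rad x$. Including $\al=0$, we find that $b^N\Psi$ acts on the copy of $\si$ labelled by $\nu$ as
\[
(q^2-1)\big(\Sigma(\La)-\Sigma(2\nu)\big)+1+q^{-1}(q-1)^2\,\Sigma(2\nu).
\]
By Lemma \ref{lem:JM}(i) this equals \eqref{eq:M}. So by Proposition \ref{prop:rigid} the multiplicity space contains $M_\La^N$, and the dimensions agree.
\end{proof}

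\begin{theorem}\label{thm:even}
Let $q$ be even. There is a linear bijection between the functions on $\mathrm{Quad}_n(q)$ and those on $\mathrm{Alt}_{n+1}(q)$ that intertwines $A$ and all $E_i^*$. The irreducible $T$-modules are the $M_\La^{n+1}$ with $\La$ admissible, $|\La|\equiv n+1\pmod 2$ and $|\La|\le n+1$, where $|\La|\ne n-1$ if $q=2$. The multiplicity of a module is the sum of the degrees of the representations $\si$ that produce it in Lemma \ref{lem:alt}.
\end{theorem}
\begin{proof}
A quadratic form $Q$ has an alternating polar form $B_Q$, and it is determined by $B_Q$ up to the square of a linear form. An alternating form on $E\oplus\F_q$ is a pair $(B,\al)$ with $\al\in E^*$. The distance of $Q$ from $0$ is $\frac12\rk B_Q$ if $Q$ vanishes on $\rad B_Q$, and one more otherwise. The same rule, with $\al$ in place of $Q$, holds for $(B,\al)$. For $u\in E$ define
\[
(\mathcal Ff)(B,u)=\sum_{B_Q=B}f(Q)\,\omega(Q(u)),\qquad(\mathcal F'f)(B,u)=\sum_\al f(B,\al)\,\omega(\al(u)).
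\]
Both maps are bijections, being Fourier transforms along the fibres. For $w\in\rad B_Q$ we have $Q(u+w)=Q(u)+Q(w)$. So $\mathcal F$ turns multiplication by the indicator of $Q|_{\rad B_Q}=0$ into averaging over the shifts $u\mapsto u+w$, $w\in\rad B$. The map $\mathcal F'$ does the same with the indicator of $\al|_{\rad B}=0$. Hence $\mathcal F'^{-1}\mathcal F$ intertwines the $E_i^*$. It fixes the constant function, so it matches the indicators of the neighbourhoods of $0$. Both transforms turn convolution into convolution in $B$ at fixed $u$, and therefore $A$ is intertwined as well.

Now apply Lemma \ref{lem:alt}. A suitable $\rho$ exists for every even $m=n+1-|\La|\ge0$, except for $q=m=2$.
\end{proof}

\section{Symmetric forms and coproducts}\label{sec:sym}

From here on $q$ is odd, and we identify quadratic forms with symmetric bilinear forms. We write $\sgn$ for the quadratic character of $\F_q^\times$, and we let all its powers vanish at $0$.

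Let $V_n$ be the space of functions on symmetric forms on $E$. The Fourier transform $\hat f(Y)=\sum_xf(x)\,\omega(\operatorname{tr}xY)$ is a function on symmetric forms on $E^*$. We need two module structures. For $\eps\in\{0,1\}$ put $N=n+\eps$, and assign to rank $j$ the level $\lfloor(j+\eps)/2\rfloor$. Let $\A^*$ multiply $f$, and let $\A$ multiply $\hat f$, by $b^{-\mathrm{level}}$. In the appendix we check that this defines a module $V_n^\eps$, and that $\eps=1$ gives \eqref{eq:generators}. Both operators are self-adjoint and commute with $G$. We call $j$ \emph{lower} if $j+\eps$ is even and \emph{upper} otherwise, so a level consists of a lower rank and the next upper rank.

\subsection{Four maps}
Fix a decomposition $E=H\oplus\F_qe$, identify $H$ with $E/\F_qe$, and write $x'=x|_H$. If some $e+w$, $w\in H$, is orthogonal to $H$, we put $a=x(e+w,e+w)$. Then $\rk x-\rk x'$ is $0$ for $a=0$ and $1$ otherwise. If there is no such $w$, then $a$ is undefined and $\rk x=\rk x'+2$. Define
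\[
\Theta(x)=\sum_{t\ne0}\sum_{w\in H}\sgn^\eps(t)\,\omega\big(t\,x(e+w,e+w)\big).
\]
This vanishes where $a$ is undefined. Elsewhere the Gauss sum over $w$ shows that, up to a nonzero factor depending only on $x'$,
\begin{equation}\label{eq:Theta}
\Theta(x)=\begin{cases}\sgn(a),&\rk x'\text{ upper},\\ q\,\delta_{a,0}-1,&\rk x'\text{ lower}.\end{cases}
\end{equation}
Let $x/e$ be the Schur complement if $x(e,e)\ne0$, and the induced form if $e\in\rad x$. We define maps $V_{n-1}\to V_n$ by
\begin{align*}
(\xi f)(x)&=f(x'),&(\be f)(x)&=\sgn^\eps(x(e,e))\,f(x/e),\\
(\wt\xi f)(x)&=\mathbf 1_{e\in\rad x}\,f(x/e),&(\wt\be f)(x)&=\Theta(x)f(x').
\end{align*}
All four are injective and commute with $\GL(H)$. With the same maps for the dual decomposition of $E^*$, the Fourier transforms of $\wt\xi f$, $\xi f$ and $\be f$ are $\xi\hat f$, $q^n\wt\xi\hat f$ and $\wt\be\hat f$. For the last one, write $x=x/e+tu^2$ with $u\in E^*$, $u(e)=1$. By inversion the transform of $\wt\be f$ is a nonzero multiple of $\be\hat f$.

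Let $\cB_n$ and $\wt\cB_n$ be the $G$-modules generated by the images of $\be$ and $\wt\be$. In a power $\be^j$ or $\wt\be^j$ the value of $\eps$ alternates from one factor to the next.

\begin{lemma}\label{lem:beta}\
\begin{enumerate}[(i)]
\item The maps $\be,\wt\be:V_{n-1}^{1-\eps}\to V_n^\eps$ intertwine $b^{-\eps}\A$ and $b^{-\eps}\A^*$ with $\A$ and $\A^*$.
\item The $G$-linear extensions of $\be^j$ and $\wt\be^j$ factor through $V_{n-j}\circ\St_j$.
\item $\be$ maps $\wt\cB_{n-1}$ into $\wt\cB_n$.
\item For fixed $\eps$, both $\xi$ and $\wt\xi$ map $\cB_{n-1}$ into $\cB_n$ and $\wt\cB_{n-1}$ into $\wt\cB_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $f$ is supported on rank $j$, then by \eqref{eq:Theta} both $\be f$ and $\wt\be f$ are supported on the level of rank $j+1$. This gives the claim for $\A^*$, and the Fourier transform gives it for $\A$.

(ii) The function $\be^jf$ depends on a complete flag in a $j$-dimensional subspace. We must show that the sum vanishes when one member of the flag varies. After taking Schur complements, this sum is a multiple of $\sum_{[e]}\sgn(x(e,e))$ for a nondegenerate binary form $x$, which is $0$. For $\wt\be$ apply the Fourier transform.

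(iii) Take a hyperplane containing $e$, and the corresponding function $\Theta$. If $x(e,e)\ne0$, summing over the $e$-coordinate of $w$ shows that $\Theta(x)$ is a nonzero constant times $\sgn(x(e,e))\,\Theta(x/e)$, where the latter $\Theta$ belongs to $1-\eps$. So $\be\wt\be f$ is a multiple of a translate of $\wt\be\be f$.

(iv) Restriction to a hyperplane containing $e$ commutes with $x\mapsto x/e$, so $\xi\cB_{n-1}\subset\cB_n$. Next let $F$ be a plane, and $f$ a function on forms on $E/F$. For a line $[e]\subset F$ let $u_{[e]}=\wt\xi\be f$, with $\wt\xi$ taken along $e$. Then $\be\wt\xi f$, with $\be$ taken along $e$, equals $\sum_{[e']\ne[e]}u_{[e']}$. This linear system is invertible, so $u_{[e]}\in\cB_n$. The other two inclusions are the Fourier transforms of these.
\end{proof}

By (i), $\be$ and $\wt\be$ send a copy of $M_\La^{N-2\eps}$ to a copy of $M_\La^N$. So the modules that are new in dimension $n$ are found in
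\[
\bV_n=V_n^\eps/(\cB_n+\wt\cB_n).
\]
We write $\bV_n[\rho,\mu]$ for the isotypic component of type $(\rho,\mu)$.

\subsection{The coproduct}
By Lemma \ref{lem:beta}(iv), the maps $\xi$, $\wt\xi$ and $\xi'=q^{1-\eps}\pi_H\wt\xi$ are defined from $\bV_{n-1}$ to $\bV_n$. By Lemma \ref{lem:JM}(ii), $\wt\xi$ is in turn $\xi'$ followed by an element of the group algebra.

\begin{proposition}\label{prop:coproduct}
Let $\mu/\mu'$ be a box of content $c$, and $z=q^{3-2N+c}$. Then $1\tensor f\mapsto\xi'f$, $X\tensor f\mapsto\xi f$, followed by the isotypic projection, defines a homomorphism of modules
\[
\cP_{1,z}\tensor\bV_{n-1}[\rho,\mu']\to\bV_n[\rho,\mu].
\]
\end{proposition}
\begin{proof}
Clearly $\A^*\xi'=\xi'\A^*$, and by the Fourier transform $\A\xi=\xi\A$. Let $f$ be supported on rank $j$, at level $i$. Then $\xi'f=q^{1-\eps-j}f(x')\,\delta_{a,0}$, and
\[
(\A^*\xi-b^{-1}\xi\A^*)f=(1-b^{-1})\,b^{-i}f(x')\,\mathbf1_{x\text{ has level }i}.
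\]
If $j$ is upper, this equals $(1-b^{-1})\xi'f$. If $j$ is lower, it differs from that by a multiple of $f(x')(q\delta_{a,0}-1)$, which lies in $\wt\cB_n$. So in $\bV_n$ we have
\[
\A^*\xi=b^{-1}\xi\A^*+(1-b^{-1})\,\xi'.
\]
The Fourier transform of this identity is $\A\wt\xi=b^{-1}\wt\xi\A+(1-b^{-1})q^{1-\eps-n}\,\wt\pi_e\xi$. Applying $q^{1-\eps}\pi_H$ and Lemma \ref{lem:JM}(ii), we obtain on the given components
\[
\A\xi'=b^{-1}\xi'\A+(1-b^{-1})\,z\,\xi.
\]
These four relations are \eqref{eq:tensor} for $d=1$.
\end{proof}

Let $\cD_n\subset\bV_n$ be the image of the functions supported on degenerate forms. It is generated by the image of $\wt\xi$, or of $\xi'$. Put $\cL_n=\bV_n/\cD_n$ and
\[
\Pi=b^N\Psi-q(b-1)\Sigma.
\]
The operator $\Pi$ is diagonalizable and commutes with $G$. Lemma \ref{lem:flat} with $k=0$ shows that
\begin{equation}\label{eq:Pi0}
\Pi\xi'=\xi'\Pi,\qquad\Pi\wt\xi=\wt\xi\Pi.
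\end{equation}
So $\Pi$ acts on $\cL_n$. With $k=1$ we find, for the components in Proposition \ref{prop:coproduct},
\begin{equation}\label{eq:Pi1}
\Pi\xi f=\xi\Pi f-(1+b)(b-1)q^{c-1}\,\xi f\qquad\text{in }\cL_n.
\end{equation}

\subsection{Nondegenerate forms}
Let $\cI_n\subset\cL_n$ be the $G$-module generated by $\xi\cD_{n-1}$. Let $\cC_n$ consist of the $f\in V_n$ such that both $f$ and $\hat f$ are supported on nondegenerate forms. Equivalently, $f$ is orthogonal to all translates of the images of $\wt\xi$ and $\xi$.

\begin{lemma}\label{lem:local}\
\begin{enumerate}[(i)]
\item The pair of $G$-modules $\cI_n\subset\cL_n$ is independent of $\eps$, up to isomorphism.
\item Let $F\subset H$ have codimension $2$ in $E$. The image of $\xi\xi':\bV_{n-2}\to\cL_n$ is fixed by the pointwise stabilizer of $F$.
\item A constituent of $\cC_n$ has type $(\rho,(1^j))$. If $j\ge1$ and $n$ is lower, then it lies in $\wt\cB_n$.
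\end{enumerate}
\end{lemma}
\begin{proof}
Put $\chi=\sgn^{\eps+n-1}$. By \eqref{eq:Theta}, $\cL_n$ is the space of functions on nondegenerate forms modulo the translates of
\begin{equation}\label{eq:relations}
\sgn^\eps(x(e,e))\,g(x/e)\qquad\text{and}\qquad\chi(a)\,g(x'),
\end{equation}
with $g$ supported on nondegenerate forms. Multiplication by $\sgn(\det x)$ interchanges these relations for the two values of $\eps$. If $x$ is nondegenerate and $x'$ is degenerate, then $\sgn(\det x)$ depends only on $x'$. This proves (i).

In (ii) we may assume that $f$ is supported on nondegenerate forms on $F$, since otherwise $\xi\xi'f$ is supported on degenerate forms. Let $x_2$ be the binary Schur complement of $x|_F$, and $a_1$ its value on $H/F$. On nondegenerate forms $\xi\xi'f$ is a multiple of $f(x|_F)\delta_{a_1,0}$. The function $f(x|_F)\chi(a_1)\chi(a)$ is of the form \eqref{eq:relations}. Adding $\chi(-1)f(x|_F)\delta_{a_1,0}$ to it gives $f(x|_F)\chi(\det x_2)$, which has the required invariance.

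For (iii) take $\eps$ such that $n$ is lower, and let $f\in\cC_n$ be $K_H$-invariant. The nondegenerate forms with a given restriction $x'$ form at most one $K_H$-orbit if $x'$ is degenerate. Otherwise they form two orbits of equal size, distinguished by $\sgn(a)$. Since $f$ has sum zero over these forms, $f=\wt\be g$ with $g$ supported on nondegenerate forms. As $\hat f$ is a multiple of $\be\hat g$, we even have $g\in\cC_{n-1}$. By iteration, a constituent of type $(\rho,\tau)$ with $|\tau|=j$ is generated by $\wt\be^j$ applied to copies of $\rho$. Now use Lemma \ref{lem:beta}(ii).
\end{proof}

\section{Quadratic forms in odd characteristic}\label{sec:odd}

\subsection{The modules in $\bV_n$}
Fix $\rho$, a representation of $\GL_m(\F_q)$, and consider types $(\rho,\mu)$ with $n=m+|\mu|$. Let $k(\mu)$ be the element of $\{\ell(\mu),\ell(\mu)+1\}$ that is congruent to $m+\eps$ modulo $2$, and put $\La(\mu)=\mu+(1^{k(\mu)})$. Then
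\[
P(\La(\mu))=qP(\mu)-q^{-k(\mu)},\qquad N-|\La(\mu)|=m+\eps-k(\mu).
\]
For an odd partition $\tau$ the rank $m+|\tau|$ is lower if and only if $k(\tau)=\ell(\tau)$. We define $\nu(\tau)$ by $2\nu(\tau)=\tau+(1^{\ell(\tau)})$, and we put
\[
\varpi(\tau)=q(q+1)\big(qP(\emptyset)-q^{-k(\tau)}\big)-(1+b)P(2\nu(\tau)).
\]
The following dictionary is checked directly from the definitions.
\begin{enumerate}[(D)]
\item If $\tau\prec\mu$ is odd and $k(\tau)=k(\mu)$, then $2\nu(\tau)\prec\La(\mu)$. Moreover, $\varpi(\tau)+q(b-1)\Sigma(\mu)$ and the level of rank $m+|\tau|$ are the eigenvalue and the level in \eqref{eq:M}, for $\La=\La(\mu)$ and $\nu=\nu(\tau)$.
\end{enumerate}
We filter $\bV_n$ by the corank of the forms. By Lemma \ref{lem:beta}(iv) the graded pieces are quotients of $\cL_{n-j}\circ1_j$, and by \eqref{eq:Pi0} the operator $\Pi$ acts on them through the factor $\cL_{n-j}$.

\begin{proposition}\label{prop:main}
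The following statements hold for $\eps=0,1$.
\begin{enumerate}[(a)]
\item If $(\rho,\tau)$ occurs in $\cL_n$, then $\tau$ is odd, and $\Pi$ acts on this component by $\varpi(\tau)$.
\item If $k(\mu')\ne k(\mu)$, then the homomorphism of Proposition \ref{prop:coproduct} is zero.
\item If $\bV_n[\rho,\mu]\ne0$, then $\La(\mu)$ is admissible and $\bV_n[\rho,\mu]$ is a sum of copies of $M_{\La(\mu)}^N$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $n$, for both values of $\eps$ together.

(a) Let $\vartheta$ be a nonzero $G$-map from $\cL_n$ to the representation of type $(\rho,\tau)$, with $\vartheta\Pi=p\vartheta$. We distinguish three cases.

\emph{Case 1: $\vartheta\xi=0$.} The adjoint of $\vartheta$ maps into $\cC_n$, orthogonally to $\wt\cB_n$. By Lemma \ref{lem:local}(iii), $\tau=(1^j)$, and $n$ is upper if $j\ge1$. So $\La(\tau)$ is $\emptyset$ or $(2^j,1)$, and $M_{\La(\tau)}^N=\C_{i,i}$, where $i$ is the level of rank $n$. On $\cC_n$ we also have $\A=\A^*=b^{-i}$. Hence $p=\varpi(\tau)$ by (D).

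\emph{Case 2: $\vartheta$ is nonzero on $\cI_n$.} Then $v=\vartheta\xi\xi'f\ne0$ for some $f\in\cL_{n-2}$ of type $(\rho,\tau'')$, and $\tau''$ is odd. Suppose $v$ has a nonzero component of type $(\rho,\tau-\square)$ for $\GL(H)$. By \eqref{eq:Pi0} and \eqref{eq:Pi1},
\begin{equation}\label{eq:case2}
p=\varpi(\tau'')-(1+b)(b-1)q^{c(\square)-1}.
\end{equation}
So there is only one such box. By Lemmas \ref{lem:local}(ii) and \ref{lem:JM}(iii), $\tau/\tau''$ is a horizontal domino with right box $\square$.

\emph{Case 3: $\vartheta\xi\ne0$, but $\vartheta$ vanishes on $\cI_n$.} Then $\vartheta\xi$ factors through $\cL_{n-1}$, and $n$ is lower by \eqref{eq:relations}. We obtain \eqref{eq:case2} with $\tau''$ replaced by an odd partition $\tau-\square$.

We now show that $\tau$ is odd. By Lemma \ref{lem:local}(i) we may choose $\eps$ for this purpose. If $(\rho,\tau)$ does not occur in $\cI_n$, we let $n$ be upper. Then only Case 1 is possible, so $\tau=(1^j)$. If it does occur in $\cI_n$, we let $n$ be lower and choose $\vartheta$ as in Case 2. Then $k(\tau'')=\ell(\tau'')$, so by (b) for $n-1$ the domino cannot start a new row. Hence $\tau$ is odd.

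Return to arbitrary $\eps$ and $\vartheta$. In Case 2 the domino extends a row, and in Case 3 the box forms a new row. In both cases $k$ is unchanged and $P(2\nu)$ increases by $(b-1)q^{c(\square)-1}$. So $p=\varpi(\tau)$.

(b) Here $\ell(\mu')=k(\mu')=:k$, and $\mu$ has a new row, so $c=-k$. By (c) for $n-1$ it suffices to show that $W^0=\cP_{1,z}\tensor M_{\La(\mu')}^{N-1}$ is irreducible and has a level that does not occur in $\bV_n[\rho,\mu]$. Let $r$ be its endpoint.

If $k=0$, then $W^0=\cP_{1,z}\tensor\C_{r,r}$ with $2r=N-1$. The operators $\A,\A^*$ have a common eigenvector only for $z=b^{-2r}$, while $z=qb^{-2r}$. The level $r+1$ exceeds that of rank $n$.

Let $k\ge1$. Apart from the factor $b^{-N}$, the roots of $W^0$ are those of $M_{\La(\mu')}^{N-1}$ together with $q^{-k-1}$. The exponents of the former are at least $-k$, and they are at least $3-k$ outside the $k$-th string, where they are congruent to $k$ modulo $2$. So the new end $q^{1-k}$ is not a root, and Proposition \ref{prop:rigid} shows that $W^0$ is irreducible. Level $r$ is that of the upper rank $m+|\tau^-|$, where $\tau^-$ has length $k-1$, and $\tau_i^-$ is the least odd number that is at least $\mu'_{i+1}$. Every odd $\tau\prec\mu$ strictly contains $\tau^-$. So by (a) and the filtration, level $r$ does not occur in $\bV_n[\rho,\mu]$.

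(c) By (a), the graded pieces of $\bV_n[\rho,\mu]$ come from odd partitions $\tau\prec\mu$, through repeated application of $\wt\xi$. By (b), only those with $k(\tau)=k(\mu)$ contribute. So by (D), $\La(\mu)$ is admissible, and the spectrum of $b^N\Psi$ on each level is contained in \eqref{eq:M}. The module is semisimple, and Proposition \ref{prop:rigid} finishes the proof.
\end{proof}

\subsection{Existence}
We now take $m=0$. Let $p^\eps(\mu)$ be the multiplicity of $\chi_\mu$ in $\bV_{|\mu|}$. Let $D(\La)$ be the number of $\nu$ with $2\nu\prec\La$, which is $\dim M_\La^N$ for admissible $\La$ and $0$ otherwise.

\begin{proposition}\label{prop:exist}
For every partition $\mu$ we have $p^\eps(\mu)=D(\La(\mu))$.
\end{proposition}
\begin{proof}
We first prove $\le$. By Proposition \ref{prop:main}(c), the multiplicity space of $\chi_\mu$ is a sum of copies of $M_{\La(\mu)}^N$. Its lowest level comes from a single odd partition $\tau^-$, so the number of copies is at most the multiplicity of $\chi_{\tau^-}$ in $\cL_{|\tau^-|}$. We show by induction that these multiplicities are at most $1$. Let $\tau\ne\emptyset$ be odd. By Lemma \ref{lem:local}(i) we may assume that $n=|\tau|$ is lower. Then $\La(\tau)=2\nu(\tau)$, and $M_{\La(\tau)}^N$ has more than one level, the highest being that of rank $n$. So the multiplicity of $\chi_\tau$ in $\cL_n$ is at most the number of copies, which is bounded by the multiplicity for a smaller partition.

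To obtain equality we count in two ways. Filter $V_n$ by the $G$-modules generated by the images of $\wt\be^j$, and then filter $V_{n-j}/\wt\cB_{n-j}$ in the same way using $\be$. By Lemma \ref{lem:beta}(ii) and (iii), the multiplicity $m_\la$ of $\chi_\la$ in $V_n$ satisfies
\begin{equation}\label{eq:upper}
m_\la\le\sum_{\kappa,\mu}p^{\eps'}(\mu)\le\sum_{\kappa,\mu}D(\La(\mu)).
\end{equation}
Here $\la/\kappa$ and $\kappa/\mu$ are vertical strips, and $\La(\mu)$ is formed with $\eps'\equiv\eps+n-|\mu|$, so that $|\La(\mu)|\equiv N$.

On the other hand, consider the symmetric functions
\[
\mathsf e(z)=\sum_jz^je_j,\qquad\Phi=\sum_\La D(\La)s_\La=\sum_jh_j\sum_\nu s_{2\nu}=\exp\sum_{k\ge1}\frac{2p_k+p_k^2+p_{2k}}{2k},
\]
see \cite[Section I.5]{M}. By (B) and the Pieri rules, $m_\la$ is the coefficient of $s_\la$ in $\mathsf e(1)^2\Phi$. The adjoint of multiplication by $\mathsf e(z)$ is the substitution $p_k\mapsto p_k-(-z)^k$, which sends $\Phi$ to $(1+z)\mathsf e(z)\Phi$. Taking $z=\pm1$, we find for either parity of $N$ that
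\begin{equation}\label{eq:count}
m_\la=\sum_{\kappa,\La}D(\La),
\end{equation}
where $\la/\kappa$ and $\La/\kappa$ are vertical strips and $|\La|\equiv N$.

Suppose all parts of $\la$ are at least $3$. Then $\kappa$ has length $\ell(\la)$ and no part $1$. An admissible $\La$ in \eqref{eq:count} has at most one more row, so it equals $\La(\mu)$ for a unique $\mu$ in \eqref{eq:upper}. Conversely, each $\La(\mu)$ occurs in \eqref{eq:count}. So \eqref{eq:upper} is an equality term by term. A given $\mu$ occurs for $\la=\mu+(2^{\ell(\mu)})$, with $\eps'=\eps$, which proves the proposition.
\end{proof}

\subsection{The classification}
We can now state the main result.

\begin{theorem}\label{thm:odd}
Let $q$ be odd. Up to isomorphism, the irreducible modules of the Terwilliger algebra of $\mathrm{Quad}_n(q)$ are the modules $M_\La^{n+1}$, where $\La$ has no repeated odd part and
\[
|\La|\equiv n+1\pmod2,\qquad|\La|-\ell(\La)\le n.
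\]
\end{theorem}
\begin{proof}
An irreducible submodule of $V_n^\eps$ occurs in $\bV_n$, or it comes from $V_{n-1}^{1-\eps}$ through a translate of $\be$ or $\wt\be$. By induction and Proposition \ref{prop:main}(c) it is isomorphic to $M_\La^N$, with $\La=\La(\mu)$ and $|\La|-\ell(\La)=|\mu|\le n$.

Conversely, let $\La$ be as stated, and remove its first column to obtain $\mu$. Since $\La$ has at most one part $1$, we have $\La=\La(\mu)$ for $m=0$ and $\eps\equiv\ell(\La)$. By Proposition \ref{prop:exist} the module $M_\La^{|\mu|+\eps}$ occurs in $V_{|\mu|}^\eps$. Applying $\be$ a total of $n-|\mu|$ times takes it to $V_n^{\eps'}$, with $\eps'\equiv\ell(\La)+n-|\mu|\equiv1$. Its image is $M_\La^{n+1}$.
\end{proof}

Together with the isomorphism criterion in Proposition \ref{prop:M}, Theorems \ref{thm:even} and \ref{thm:odd} give the decomposition of $T$ into matrix algebras. The dimensions of the levels of $M_\La^{n+1}$ are the coefficients of $x^r\prod_i(1+x+\cdots+x^{d_i})$, so the module is thin if and only if at most one $d_i$ is positive.

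\begin{corollary}
Let $q$ be odd and $n\ge3$. The Terwilliger algebra of $\mathrm{Alt}_{n+1}(q)$ is a proper quotient of that of $\mathrm{Quad}_n(q)$.
\end{corollary}
\begin{proof}
Every $\La$ in Lemma \ref{lem:alt} satisfies the conditions of Theorem \ref{thm:odd}. The partition $(n-1,2,2)$ gives a module of endpoint $1$ with the root $q^{-2N-3}$. If $|\La|\le N$ and the endpoint is $1$, then $\La_3=0$, so all roots are at least $q^{-2N-2}$.
\end{proof}

\begin{remark}
Formula \eqref{eq:M} gives the eigenvalues of the subgraph induced on the forms at any fixed distance from $0$. For instance, $\La=(n-1,2,2)$ shows that the neighbourhood of a vertex has the eigenvalue $-q^2$ when $q$ is odd and $n\ge3$.
\end{remark}

\section{Appendix}

\subsection{The eigenvalue of $\Sigma$}
Taking traces shows that $\Sigma$ acts on $\si$ by $\frac{q^n-1}{q-1}\dim\si^{K_H}/\dim\si$. Let $\ell=\ell(\la)$ and $x_i=q^{\la_i+\ell-i}$. The degree formula \cite[Section IV.6]{M} reads
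\[
\dim\si=C_\ell\dim\rho\prod_{j=m+1}^n(q^j-1)\,\frac{\prod_{i<j}(x_i-x_j)}{\prod_i\prod_{s=1}^{\la_i+\ell-i}(q^s-1)},
\]
where $C_\ell$ depends only on $\ell$ and $q$, and trailing zero parts are allowed. So the eigenvalue is $S/(q-1)$, with
\[
S=\sum_i(x_i-1)\prod_{j\ne i}\frac{x_i/q-x_j}{x_i-x_j}.
\]
The terms for rows without a removable box vanish. The residues of $\frac{z-1}z\prod_j\frac{z/q-x_j}{z-x_j}$ at the $x_i$ add up to $(q^{-1}-1)S$, and the residue at $0$ is $-1$. The coefficient of $z^{-1}$ at infinity is $q^{-\ell}\big((1-q)\sum x_j-1\big)$. Hence $S=q\sum_{i\le\ell}(q^{\la_i-i}-q^{-i})$, which proves Lemma \ref{lem:JM}(i).

\subsection{The operator $\A$ on symmetric forms}
Let $q$ be odd. Let $\mathsf H$ be the sum of the translations by $\al\al'$, over all pairs of linear forms, and let $\mathsf S$ be the sum of the translations by all forms of rank at most $1$. On a dual form of rank $j$ the Fourier multiplier of $\mathsf H$ is $q^{2n-j}$. That of $\mathsf S$ is $\pm q^{n-j/2}$ for even $j$, and $0$ for odd $j$. Therefore
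\[
\A=\begin{cases}q^{-2n}\big(q\mathsf H-(q-1)\mathsf S^2\big),&\eps=0,\\ q^{-2n-1}\big(\mathsf H+(q-1)\mathsf S^2\big),&\eps=1.\end{cases}
\]
In both cases $\A$ changes the rank by at most $2$, and so the level by at most $1$. By Fourier symmetry $V_n^\eps$ is a module.

The translations by $0$, by a form of rank $1$, by a hyperbolic form of rank $2$ and by an anisotropic form of rank $2$ have coefficients $2q^n-1$, $q-1$, $2(q-1)$, $0$ in $\mathsf H$. In $\mathsf S^2$ their coefficients are $q^n$, $q$, $q-1$, $q+1$. So $\mathsf H+(q-1)\mathsf S^2=q^{n+1}+q^n-1+(q^2-1)A$, in agreement with \eqref{eq:generators}.

\end{document}
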